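\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\bG}{\mathbf G}\newcommand{\bT}{\mathbf T}\newcommand{\bL}{\mathbf L}
\newcommand{\bC}{\mathbf C}\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}\newcommand{\cX}{\mathcal X}
\newcommand{\res}{{\downarrow}}\newcommand{\ind}{{\uparrow}}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Deg}{Deg}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thma}{Theorem}
\newtheorem{quesa}[thma]{Question}
\renewcommand{\thethma}{\Alph{thma}}
\numberwithin{equation}{section}

\begin{document}

\title[Simple modules in wild $2$-blocks]{Simple modules in the Auslander-Reiten quiver of wild $2$-blocks}
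\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic $2$ every simple module in a wild block of a finite group lies at the end of its Auslander-Reiten component, provided that the group involves none of seven sporadic simple groups. For blocks with abelian defect groups no condition on the group is needed. We also reduce the corresponding question, for all blocks and all primes, to quasi-simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $k$ an algebraically closed field of characteristic $p>0$. By Erdmann \cite{Erd95}, the stable Auslander-Reiten components of a wild block of $kG$ have tree class $A_\infty$. A simple module lies at the end of such a component precisely when the heart of its projective cover is indecomposable. Koshitani and Lassueur \cite[Question A]{KL}, following Kawata \cite{Kaw97} and Kawata-Michler-Uno \cite{KMU00,KMU01}, ask when this holds for all simple modules of the block. It can fail: \cite[\S4]{KMU01} gives examples in $F_4(2)$ for $p=5$ and in $2.Ru$ for $p=3$. Both primes are odd, which leaves the following question.

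\begin{quesa}\label{Q}
Assume $p=2$. Does every simple module in a wild block lie at the end of its Auslander-Reiten component?
\end{quesa}

Positive answers were known for solvable groups \cite{Kaw97}, for symmetric and alternating groups \cite{BU01}, for groups of Lie type in characteristic $2$ \cite{KMU01}, and for principal blocks with abelian defect groups \cite{KMU00}. The analogue of the last result for $p=3$ is proved in \cite{KL}. Here we treat arbitrary $2$-blocks. Set
$$\cX:=\{Suz,\ Fi_{22},\ Ly,\ Co_1,\ Fi_{24}',\ \mathbb B,\ \mathbb M\}.$$

\begin{thma}\label{main}
Let $p=2$ and let $B$ be a wild block of $kG$. Assume that one of the following holds:
\begin{enumerate}[\rm(i)]
\item no group in $\cX$ is involved in $G$;
\item $G$ is quasi-simple and $G/Z(G)\notin\cX$;
\item $B$ is the principal block and no composition factor of $G$ is in $\cX$;
\item the defect groups of $B$ are abelian.
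\end{enumerate}
Then every simple $B$-module lies at the end of its Auslander-Reiten component.

Moreover, Question~\ref{Q} has a positive answer for all finite groups if and only if it has one for the groups in $\cX$ and for $3.Suz$, $3.Fi_{22}$ and $3.Fi_{24}'$.
\end{thma}

We do not settle these last ten groups. Section~6 gives a necessary condition for a counterexample that can be tested on an ordinary character table. We have applied it to the other nineteen sporadic groups and their triple covers.

The next two results hold for every prime. Call a block \emph{anomalous} if it is wild and one of its simple modules does not lie at the end of its component.

\begin{thma}\label{normal}
Let $N\trianglelefteq G$ and let $b$ be a block of $kN$ of positive defect. If $b$ is covered by an anomalous block of $kG$, then $b$ is anomalous.
\end{thma}

This was proved in \cite[Theorem B]{KL} when $G/N$ is a solvable $p'$-group, $b$ is wild, and the two blocks have the same identity element. Results for non-periodic modules appear in \cite{KMU00}.

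\begin{thma}\label{red}
Let $B$ be an anomalous block of $kG$ with defect group $D$. Then there is a quasi-simple group $H$ with $p\nmid|Z(H)|$ such that $H/Z(H)$ is involved in $G$, and $kH$ has an anomalous block whose defect groups are isomorphic to a subgroup of $D$. If $B$ is principal, then the principal block of some composition factor of $G$ is anomalous.
\end{thma}

By a theorem of Kawata, an anomalous block has a projective character with only two irreducible constituents. For groups of Lie type in odd characteristic we exclude this by a single argument. We locate a Deligne-Lusztig character occurring in the projective character, and use a long root subgroup $\SL_2$ of the dual group to produce constituents in three different Lusztig series. No decomposition matrices are needed. For the remaining groups we also use the following result, whose proof does not depend on the classification of finite simple groups.

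\begin{thma}\label{invol}
Let $p=2$, and assume that the centre of a Sylow $2$-subgroup of $G$ contains two involutions which are not conjugate in $G$. Then every diagonal Cartan invariant of a block of maximal defect is at least $3$. In particular no such block is anomalous.
\end{thma}

Section~2 collects known results. Theorems~\ref{normal} and~\ref{red} are proved in Sections~3 and~4. Section~5 deals with the groups of Lie type in odd characteristic. In Section~6 we prove Theorem~\ref{invol}, treat the remaining quasi-simple groups, and deduce Theorem~\ref{main}.

\section{Notation and preliminary results}

Modules are finitely generated right modules. For a simple module $S$, we write $P(S)$ for its projective cover and $\cH(P(S)):=\rad P(S)/\soc P(S)$ for the heart. We denote by $\Phi_S$ the ordinary character of $P(S)$. The restriction of a character $\chi$ to the $p$-regular elements is $\chi^\circ$, and we identify a simple module with its Brauer character.

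A block is wild unless its defect groups are cyclic, dihedral (including the Klein four-group), semidihedral or generalised quaternion. In the last three cases it has at most three simple modules \cite{Erd90}. Being anomalous is invariant under Morita equivalence.

\begin{thm}\label{known}
A block $B$ of $kG$ is not anomalous in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $O_p(G)\neq1$, or $G$ is $p$-solvable \cite[Theorem 2.1, Corollary 2.2]{Kaw97};
\item $p=2$, the Sylow $2$-subgroups are abelian and $B$ is principal \cite[Theorem 5]{KMU00};
\item $p=2$ and $G$ is an alternating group \cite[\S5]{BU01};
\item $G$ is a simple group of Lie type in characteristic $p$, the Tits group included for $p=2$, or a non-exceptional covering group of one \cite{KMU01}, \cite[\S2]{KM}.
\end{enumerate}
\end{thm}

Part (c) is the case $p=2$ of the result for defect groups of order at least $p^3$, since $2$-blocks of smaller defect are not wild.

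\begin{thm}[{\cite[Theorem 1.5]{Kaw97}, \cite[Corollary 2.5]{KL}}]\label{kaw}
An anomalous block has pairwise non-isomorphic simple modules $S,S_2,\dots,S_n$, with $n\geq2$, such that:
\begin{enumerate}[\rm(a)]
\item each $P(S_i)$ is uniserial of length $n+1$, with composition factors $S_i,\dots,S_n,S,S_2,\dots,S_i$ from top to bottom;
\item $\cH(P(S))=U\oplus V$, where $U\cong P(S_2)/\rad^{n-1}P(S_2)$ and $V\neq0$.
\end{enumerate}
\end{thm}

For an anomalous block we keep this notation throughout, and set $T:=S_2$ and $\Phi:=\Phi_T$.

\begin{lem}\label{chars}
There are irreducible characters $\chi,\psi_2,\dots,\psi_n$ with
$$\Phi_{S_i}=\chi+\psi_i,\qquad \psi_i^\circ=S_i,\qquad \chi^\circ=S+S_2+\dots+S_n.$$
With $\psi:=\psi_2$, the following hold:
\begin{enumerate}[\rm(a)]
\item $\chi(g)=-\psi(g)$ for every $p$-singular element $g$;
\item $\chi(1)>\psi_i(1)$, and $|G|_p$ divides $\chi(1)+\psi_i(1)$;
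\item every Galois automorphism fixing the $p'$-roots of unity fixes $\chi$ and $\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
As $S_i$ occurs twice in $P(S_i)$, the character $\Phi_{S_i}$ is a sum of two distinct irreducible characters. Each is afforded by a quotient lattice of the lift of $P(S_i)$, so it reduces to a quotient of the uniserial module $P(S_i)$. The second composition factor of $P(S_i)$ occurs only once. Hence one of the two characters reduces to $S_i$, and the other to $S+S_2+\dots+S_n$. Let $\chi$ be the latter character for $i=2$. Since $\chi^\circ$ contains every $S_i$, it is the latter character for every $i$.

Parts (a) and (b) follow because $\Phi_{S_i}$ is projective. An automorphism as in (c) fixes $\Phi$, and cannot interchange two characters of different degrees.
\end{proof}

Finally we recall the two Fong reductions; see \cite{KP90} for the second.

\begin{lem}\label{fong}
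Let $B$ be a block of $kG$ covering the block $b$ of a normal subgroup $N$.
\begin{enumerate}[\rm(a)]
\item $B$ is Morita equivalent to a block of the stabiliser of $b$ in $G$ which covers $b$.
\item If $b$ is $G$-invariant of defect zero, then $B$ is Morita equivalent to a block of a central extension of $G/N$ by a $p'$-group.
\end{enumerate}
In both cases the two blocks have isomorphic defect groups.
\end{lem}

\section{Normal subgroups}

Let $B$ be an anomalous block of $kG$, covering a block $b$ of positive defect of $N\trianglelefteq G$. Set $\tilde J:=J(kN)$, $I:=\tilde J\,kG=kG\,\tilde J$ and $A:=kG/I$. The algebra $A$ is a crossed product of $kN/\tilde J$ with $G/N$. It is symmetric, because the sum of the characters of the simple $kN$-modules is a $G$-invariant symmetrising form on $kN/\tilde J$.

\begin{lem}\label{layers}
Let $X$ be one of $S,S_2,\dots,S_n$.
\begin{enumerate}[\rm(a)]
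\item We have $P(T)I^j=\rad^jP(T)$ for all $j$.
\item $X$ is a projective $A$-module. In particular it is relatively $N$-projective.
\item If $X\res_N=\bigoplus_j X_j$ with $X_j$ simple, then
$$P(X)\res_N\cong\bigoplus_jP(X_j)\quad\text{and}\quad\cH(P(X))\res_N\cong\bigoplus_j\cH(P(X_j)).$$
\end{enumerate}
\end{lem}

\begin{proof}
Write $P:=P(T)$. If $PI=0$, then $P\res_N$ is semisimple and projective, which is impossible as $b$ has positive defect. So each non-zero layer $PI^j/PI^{j+1}$ is a proper subquotient of $P$. It is therefore uniserial and has no repeated composition factor.

The layer is also a direct summand of $I^j/I^{j+1}\cong(\tilde J^j/\tilde J^{j+1})\ind^G$, and hence a projective $A$-module. As $A$ is symmetric, its top and socle are isomorphic. So it is simple. This proves (a) and (b).

Now $P(X)/P(X)I$ is the projective cover of $X$ over $A$, and the annihilator of $I$ in $P(X)$ is its injective hull over $A$. Both equal $X$ by (b). Thus the radical and the socle of $P(X)\res_N$ are the restrictions of those of $P(X)$, which gives (c).
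\end{proof}

\begin{prop}\label{wildcase}
If $b$ is wild, then $b$ is anomalous.
\end{prop}

\begin{proof}
Suppose that all simple $b$-modules lie at the end of their components. The same then holds for the conjugates of $b$. Let $u$ and $v$ be the composition lengths of $T\res_N$ and $S\res_N$. For a simple summand $T'$ of $T\res_N$, put $U(T'):=P(T')/P(T')\tilde J^{n-1}$.

By Lemma~\ref{layers}, $\cH(P(S))\res_N$ is a direct sum of $v$ indecomposable modules, all conjugate under $G$. Its summand $U\res_N$ is a direct sum of $u$ modules of the form $U(T')$. Since $V\neq0$, we have $v>u$. Moreover, for every simple summand $S'$ of $S\res_N$, the heart $\cH(P(S'))$ is isomorphic to some $U(T')$.

The socle series of $P(T)\res_N$ consists of $kG$-submodules and has length $n+1$. So it is the composition series of $P(T)$, and its second layer is $S\res_N$. Fix $T'$, and let $S'$ occur in the second socle layer of $P(T')$. Then $\Ext^1_{kN}(S',T')\neq0$, so $T'$ occurs in the top of $\cH(P(S'))$. It follows that
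$$\cH(P(S'))\cong U(T')\quad\text{and}\quad\dim\Ext^1_{kN}(S',T')=1.$$
There is thus an irreducible map $\Omega(S')\to U(T')$, and $\Omega(S')$ lies at the end of its component. In a component of tree class $A_\infty$, a module has at most one immediate predecessor lying at the end. Hence $T'$ determines $S'$, and the second socle layer of $P(T')$ is simple. This gives $v=u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
We use induction on $|G:N|$. By Lemma~\ref{fong}(a) we may assume that $b$ is $G$-invariant. If $N<M<G$ with $M\trianglelefteq G$, then the inductive hypothesis applies to $M\trianglelefteq G$ and then to $N\trianglelefteq M$. So we may assume that $G/N$ is simple. By Proposition~\ref{wildcase} it suffices to show that $b$ is wild. Suppose it is not.

By Kn\"orr's theorem \cite{Kno79}, there are a vertex $Q$ of $S$ and a defect group $D$ of $B$ with $C_D(Q)\leq Q\leq D$. The group $R:=D\cap N$ is a defect group of $b$, and $Q\leq R$ by Lemma~\ref{layers}(b). Hence $C_D(R)\leq R$. If $R$ is cyclic, then $S$ has a cyclic vertex, so $D$ is cyclic by \cite{Erd77}. Therefore $p=2$ and $R$ is dihedral, semidihedral or generalised quaternion. As $B$ is wild, $D\neq R$, and so $|G/N|$ is even.

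Assume $|G/N|=2$. By Lemma~\ref{layers}(b) and Green's indecomposability theorem, $S$ and $T$ are induced from simple $b$-modules. Each then restricts to a sum of two non-isomorphic simple modules. Since $S\not\cong T$, the block $b$ has at least four simple modules, which is impossible.

So $G/N$ is non-abelian simple. From $1_B=1_B1_b$ we get $\Br_D(1_b)\neq0$. Hence $D$ fixes one of the blocks $e$ of $kC_N(R)$ occurring in $\Br_R(1_b)$. Put $G_e:=N_G(R,e)$ and $C_e:=C_G(R)\cap G_e$. The Frattini argument gives $G=NG_e$. The automorphism group of $R$ is solvable, so $G_e/C_e$ is solvable, and therefore $G_e=N_N(R,e)\,C_e$. Thus $G_e/RC_e$ is a quotient of the inertial quotient of $b$, and has odd order. We conclude that $D=R\,C_D(R)=R$, a contradiction.
\end{proof}

The solvability of the automorphism group of $R$ is used in a similar way in Macgregor's reduction of tame blocks \cite[\S4]{Mac}.

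\section{Reduction to quasi-simple groups}

\begin{proof}[Proof of Theorem~\ref{red}]
We use induction on the pair $(|G:Z(G)|,|G|)$, ordered lexicographically. By Theorem~\ref{known}(a), $G$ is not solvable and $Z(G)$ is a $p'$-group.

If $B$ covers a block of positive defect of a proper normal subgroup, we pass to that subgroup by Theorem~\ref{normal}. So assume that $B$ covers only blocks of defect zero of proper normal subgroups. Suppose that one such subgroup $N$ is not central. The blocks of $NZ(G)$ covered by $B$ also have defect zero, so $NZ(G)\neq G$, and we may assume $Z(G)<N$. Let $b$ be a block of $kN$ covered by $B$. We apply Lemma~\ref{fong}(a) if $b$ is not $G$-invariant, and Lemma~\ref{fong}(b) otherwise. In both cases the index of the centre decreases, and the non-abelian simple sections of the new group are sections of $G$. We are left with the case that all proper normal subgroups are central, and then $G$ is quasi-simple.

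Now let $B$ be principal. Choose a subnormal subgroup $K$ of $G$ which is minimal subject to having order divisible by $p$. Repeated use of Theorem~\ref{normal} shows that the principal block of $kK$ is anomalous. It is isomorphic to the principal block of the simple group $K/O_{p'}(K)$.
\end{proof}

\section{Groups of Lie type in odd characteristic}

From now on $p=2$. Let $\bG$ be a simple, simply connected algebraic group in odd characteristic, with a Frobenius map $F$ defining an $\mathbb F_q$-structure. Put $G:=\bG^F$ and $Z:=O_2(Z(G))$.

\begin{prop}\label{lie}
No $2$-block of $G/Z$ is anomalous.
\end{prop}

Throughout this section we consider a counterexample $B$ with $\bG$ of minimal rank. The rank is at least $2$, because $\mathrm{PSL}_2(q)$ has dihedral Sylow $2$-subgroups. We view $\Phi=\chi+\psi$ as a character of $G$. It vanishes at $g$ unless the $2$-part of $g$ lies in $Z$. For Deligne-Lusztig theory we refer to \cite{CE04,GM20}.

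\subsection{Relevant tori}

Let $\bG^*$ be the dual group, which is adjoint, and put $G^*:=\bG^{*F}$. An $F$-stable maximal torus $\bT$ of $\bG^*$ and an element $x\in\bT^F$ determine a linear character $\hat x$ of a dual torus, and a Deligne-Lusztig character $R(\bT,x)$ of $G$. All characters in the rational Lusztig series $\cE(G,x)$ lie over $\hat x|_Z$. This restriction is trivial if $x$ is a product of unipotent elements of $G^*$.

Let $A(\bT)$ be the group of $2$-elements $t\in\bT^F$ with $\hat t|_Z=1$. The character formula for $R(\bT,x)$ shows that $R(\bT,xt)$ and $R(\bT,x)$ agree on all elements whose $2$-part lies in $Z$. This gives the standard identity
\begin{equation}\label{shift}
\langle\Phi,R(\bT,xt)\rangle=\langle\Phi,R(\bT,x)\rangle\qquad(t\in A(\bT)).
\end{equation}

We use Lusztig's Jordan decomposition \cite{Lus88} in the following form. For $\rho\in\cE(G,x)$ there is a non-zero character $\rho_u$ of $C^\circ_{\bG^*}(x)^F$, whose constituents are unipotent and conjugate under $C_{G^*}(x)$, such that
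\begin{equation}\label{jordan}
\langle\rho,R(\bT,x)\rangle=\pm\langle\rho_u,R_{\bT}^{C^\circ_{\bG^*}(x)}(1)\rangle .
\end{equation}
The sign depends only on $x$.

The regular character is uniform, so $\langle\Phi,R(\bT,x)\rangle\neq0$ for some pair $(\bT,x)$. Then $\hat x|_Z=1$. Let $s$ be the $2'$-part of $x$. By \eqref{shift}, $\Phi$ has a constituent in $\cE(G,s)$. Put $\bC:=C^\circ_{\bG^*}(s)$, and call an $F$-stable maximal torus $\bT$ of $\bC$ \emph{relevant} if $\langle\Phi,R(\bT,s)\rangle\neq0$.

\begin{lem}\label{four}
Let $\bT$ be relevant. Then $\Phi$ has a constituent in $\cE(G,st)$ for every $t\in A(\bT)$, and $A(\bT)$ has no element of order $4$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{shift}. If $t$ had order $4$, then $s$, $st^2$ and $st$ would have different orders, and $\Phi$ would have three constituents.
\end{proof}

\begin{lem}\label{isolated}
Either $s=1$, or $\bC$ is semisimple and has a simple component of type $A_m$ with $m\geq2$.
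\end{lem}

\begin{proof}
Suppose that $\bC$ is not semisimple. Then the minimal Levi subgroup of $\bG^*$ containing $\bC$ is proper. Let $\bL\leq\bG$ be dual to it. By \cite[Theorem 1.1]{BDR17}, the block of $G$ dominating $B$ is Morita equivalent to a block of a group $N$ with $\bL^F\trianglelefteq N\leq G$. Here $N/\bL^F$ is a section of $C_{\bG^*}(s)/\bC$. This group has odd order, as $s$ does, and so it is cyclic; hence the difficulty discussed in \cite{Ruh20} does not arise. The left and right actions of $Z$ on the bimodule inducing the equivalence coincide. Therefore $N/Z$ has an anomalous block.

Let $K$ be the image in $N/Z$ of the subgroup of $\bL^F$ generated by its unipotent elements. Then $K$ is normal with solvable quotient. By Lemma~\ref{fong} and Theorem~\ref{known}(a), our block covers a block of $K$ of positive defect. Now $K$ is a central product of central quotients of simply connected groups of Lie type of smaller rank. So this block in turn covers a block of positive defect of one factor $K_1$. Applying Theorem~\ref{normal} twice, we see that $K_1$ has an anomalous block. By Theorem~\ref{known}(a), $Z(K_1)$ has odd order. This contradicts the choice of $\bG$.

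Hence $s$ is an isolated element of odd order. If $s\neq1$, then $\bC$ has one of the types $A_2$, $2A_2$, $3A_2$, $A_5+A_2$, $A_8$, $E_6+A_2$ or $2A_4$; see \cite{Bon05}.
\end{proof}

\subsection{Subgroups of type $\SL_2$}

\begin{lem}\label{sl2}
Let $t\in C_{G^*}(s)$ be an involution such that $\Phi$ has a constituent $\rho$ in $\cE(G,st)$. Then $\bC':=C^\circ_{\bG^*}(st)$ has no $F$-stable normal subgroup which is a direct product of copies of $\SL_2$ permuted transitively by $F$.
\end{lem}

\begin{proof}
Let $\bY_1$ be such a subgroup, say $\bY_1^F\cong\SL_2(q_1)$, and let $\bY_1,\dots,\bY_m$ be its conjugates under $C_{G^*}(st)$. Write $\bC'=\bY_1\cdots\bY_m\bY_0$, where $\bY_0$ is the product of the remaining components and the connected centre.

Unipotent characters are insensitive to isogenies. So each constituent of $\rho_u$ has the form $\lambda_1\otimes\dots\otimes\lambda_m\otimes\mu$, where every $\lambda_i$ is the trivial or the Steinberg character. The constituents are conjugate, so the number $j$ of Steinberg factors is the same for all of them.

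Let $\delta=\pm1$ with $q_1\equiv\delta\pmod4$. For $1\leq i\leq m$ choose a maximal torus $\bT_i$ of $\bY_i$ with $|\bT_i^F|=q_1-\delta$. Then $R_{\bT_i}^{\bY_i}(1)=1+\delta\,\mathrm{St}$. For an $F$-stable maximal torus $\bT_0$ of $\bY_0$ and $\bT:=\bT_1\cdots\bT_m\bT_0$, we get
$$\langle\rho_u,R_{\bT}^{\bC'}(1)\rangle=\delta^j\,\Big\langle\sum\mu,\,R_{\bT_0}^{\bY_0}(1)\Big\rangle,$$
the sum running over the constituents of $\rho_u$ with their multiplicities. As $\sum\mu$ has non-zero degree, this is non-zero for some $\bT_0$.

The other constituent of $\Phi$ lies in $\cE(G,s)$, so \eqref{jordan} gives $\langle\Phi,R(\bT,st)\rangle\neq0$. Since $\rho$ is trivial on $Z$, we have $t\in A(\bT)$. Thus $\bT$ is relevant by \eqref{shift}. But $\bT_1^F$ contains an element of order $4$. It lies in $A(\bT)$, because $\SL_2(q_1)$ is generated by unipotent elements. This contradicts Lemma~\ref{four}.
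\end{proof}

\begin{lem}\label{key}
Let $\bX$ be a simple component of $\bC$ of rank at least $2$, whose $F$-orbit has length $l$. If $\bT$ is relevant, then $F^l$ stabilises no pair $\{\alpha,-\alpha\}$ of long roots of $\bX$ with respect to $\bT$.
\end{lem}

\begin{proof}
Suppose that it stabilises $\{\alpha,-\alpha\}$. Let $\bX_\alpha$ be generated by the two corresponding root subgroups, and put
$$\bY:=\prod_{i=0}^{l-1}F^i(\bX_\alpha),\qquad t:=\prod_{i=0}^{l-1}F^i(\alpha^\vee(-1))\in\bT^F\cap\bY^F .$$
As $\alpha$ is long, $\langle\beta,\alpha^\vee\rangle\in\{0,\pm1\}$ for all roots $\beta\neq\pm\alpha$ of $\bX$. As the rank is at least $2$, the value $1$ occurs. So $\alpha^\vee(-1)$ is not central in $\bX$. Therefore $\bY$ is a direct product of $l$ copies of $\SL_2$, and $t$ is an involution in $A(\bT)$.

The roots $\beta\neq\pm\alpha$ of $\bX$ with $\beta(t)=1$ are orthogonal to the long root $\alpha$, so their root subgroups centralise $\bX_\alpha$. Hence $\bY$ is normal in $C^\circ_{\bC}(t)=C^\circ_{\bG^*}(st)$. By Lemma~\ref{four}, $\Phi$ has a constituent in $\cE(G,st)$. This contradicts Lemma~\ref{sl2}.
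\end{proof}

\subsection{Finding a relevant torus}

Let $\eta$ be a sum of unipotent characters of a connected reductive group $\bL$ with Weyl group $W$. Its degree polynomial is
\begin{equation}\label{deg}
\Deg\eta=\frac1{|W|}\sum_{w\in W}\pm\langle\eta,R_{\bT_w}^{\bL}(1)\rangle\,\frac{|\bL|_{x'}}{|\bT_w|},
\end{equation}
where $|\bL|_{x'}$ is the order polynomial of $\bL$ with its factor a power of $x$ removed. Let $\mathcal N$ be the following set of cuspidal unipotent characters, in which $\theta$ and $\zeta$ run over the primitive third and fifth roots of unity:
$$G_2[\theta],\ F_4[\theta],\ F_4[\pm i],\ E_6[\theta],\ {}^2E_6[\theta],\ E_8[\pm\theta],\ E_8[\pm i],\ E_8[\zeta].$$
We need three facts. They are read off from Lusztig's classification, as tabulated in \cite[\S\S13.7--13.9]{Car85}.
\begin{enumerate}[(F1)]
\item For a simple group, the degree polynomial of a cuspidal unipotent character has the form $c\,x^a(x-1)^r(x+1)^m f(x)$. Here $c>0$, the polynomial $f$ is a product of cyclotomic polynomials of index at least $3$, and $a$ and $r$ depend only on the group and its Frobenius map. In particular $f(-1)>0$.
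\item We have $m=0$ unless the character is in $\mathcal N$.
\item The characters $G_2[\theta]$, $F_4[\theta]$, $E_6[\theta]$, ${}^2E_6[\theta]$ and $E_8[\zeta]$ have $2$-defect zero. In type $E_8$ we have $m=8$ only for $E_8[\pm i]$ and $E_8[\zeta]$.
\end{enumerate}
The characters $F_4[\pm i]$ and $E_8[\pm i]$ have field of values $\mathbb Q(i)$ by \cite{Gec03}. So they are not constituents of $\Phi$, by Lemma~\ref{chars}(c).

\begin{lem}\label{exist}
Let $\bX$ be a simple group with a Frobenius map $F'$. Let $\eta\neq0$ be a sum of unipotent characters of $\bX^{F'}$, none of which lies in the Harish-Chandra series of a member of $\mathcal N$. Then there is an $F'$-stable maximal torus $\bT$ with $\langle\eta,R_{\bT}^{\bX}(1)\rangle\neq0$ such that $F'$ stabilises a pair $\{\alpha,-\alpha\}$ of long roots with respect to $\bT$.
\end{lem}

\begin{proof}
Let $\bL$ be a minimal split Levi subgroup for which the Harish-Chandra restriction $\eta_{\bL}$ of $\eta$ is non-zero. If $\bL$ is a torus, take $\bT=\bL$ and let $\alpha$ be the highest root.

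Otherwise all constituents of $\eta_{\bL}$ are cuspidal, and none is in $\mathcal N$. Untwisted groups of type $A$ have no cuspidal unipotent characters. So the root system of $\bL$ is irreducible, and it contains long roots of $\bX$. By (F1) and (F2), the degree polynomials of the constituents take non-zero values of the same sign at $-1$. Hence $(\Deg\eta_{\bL})(-1)\neq0$.

By \eqref{deg}, there is $w$ with $\langle\eta_{\bL},R^{\bL}_{\bT_w}(1)\rangle\neq0$ such that $|\bT_w|$ is divisible by the full power of $x+1$ dividing $|\bL|$. Let $w_0$ be the longest element of the Weyl group of $\bL$. Then $w_0F'$ has a regular eigenvector for the eigenvalue $-1$. By Springer's theory of regular elements \cite{Spr74}, $\bT_w$ is conjugate to $\bT:=\bT_{w_0}$. With respect to $\bT$, the Frobenius map sends the positive roots of $\bL$ to the negative ones. So it sends the highest root $\alpha$ of $\bL$ to $-\alpha$. Finally $\langle\eta,R_{\bT}^{\bX}(1)\rangle=\langle\eta_{\bL},R_{\bT}^{\bL}(1)\rangle\neq0$.
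\end{proof}

\begin{proof}[Proof of Proposition~\ref{lie}]
Let $\eta$ be the sum of the characters $\rho_u$, where $\rho$ runs over the constituents of $\Phi$ in $\cE(G,s)$. By \eqref{jordan}, $\bT$ is relevant if and only if $\langle\eta,R_{\bT}^{\bC}(1)\rangle\neq0$.

\smallskip\noindent\textsc{Case 1:} $s\neq1$.
By Lemma~\ref{isolated}, $\bC$ has a component $\bX$ of type $A_m$ with $m\geq2$. Let $l$ be the length of its $F$-orbit. Write $\eta=\sum\lambda\otimes\mu$, where the $\lambda$ are unipotent characters of $\bX^{F^l}$ and the $\mu$ belong to the product of the components outside this orbit. Apply Lemma~\ref{exist} to $\sum\mu(1)\lambda$. Since the regular character of the second factor is uniform, the resulting torus extends to a relevant torus of $\bC$. This contradicts Lemma~\ref{key}.

\smallskip\noindent\textsc{Case 2:} $s=1$ and $\bG$ is not of type $E_8$.
Identify the unipotent characters of $G$ and $G^*$. By Lemmas~\ref{exist} and~\ref{key}, some constituent of $\Phi$ lies in the Harish-Chandra series of a member of $\mathcal N$. It has positive defect and is not $F_4[\pm i]$. So (F3) leaves only type $E_7$ and a series $E_6[\theta]$. The characters of such a series lie in a non-principal unipotent $2$-block whose defect groups are dihedral modulo $Z$, by \cite[Th\'eor\`eme A and \S3.2]{Eng00}. Thus $B$ is not wild, a contradiction.

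\smallskip\noindent\textsc{Case 3:} $s=1$ and $\bG$ is of type $E_8$.
Here $Z=1$. We first find a relevant torus $\bT$ with $|\bT^F|$ even. If some constituent of $\eta$ is not cuspidal, then $\eta$ has non-zero Harish-Chandra restriction to a proper split Levi subgroup. This subgroup contains a relevant torus, whose order is divisible by $q-1$. If all constituents are cuspidal, then each has $m<8$ by (F3). By (F1), $(x+1)^8$ does not divide $\Deg\eta$. Then \eqref{deg} yields a relevant torus of order divisible by $q+1$.

By Lemma~\ref{four}, $\Phi$ now has a constituent $\rho\in\cE(G,t)$ for some involution $t$. The centraliser of $t$ is of type $E_7+A_1$ or $D_8$. In the first case it has a normal subgroup $\SL_2$, contrary to Lemma~\ref{sl2}. In the second case, apply Lemma~\ref{exist} to $\rho_u$. We obtain a torus $\bT'$ with $\langle\Phi,R(\bT',t)\rangle\neq0$, with respect to which $F$ stabilises a pair of opposite roots. It is relevant by \eqref{shift}, and this contradicts Lemma~\ref{key}.
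\end{proof}

\section{The remaining quasi-simple groups}

The following lemma rests on the fact, familiar from Brauer's work on involutions, that a product of two non-conjugate involutions has even order.

\begin{lem}\label{inv}
Let $\chi,\psi$ be irreducible characters of a finite group $G$ such that $\chi+\psi$ vanishes on all elements of even order.
\begin{enumerate}[\rm(a)]
\item $\psi$ is non-zero on at most one conjugacy class of involutions.
\item If $G$ is perfect and has more than one class of involutions, then $4$ divides $\chi(1)$ and $\psi(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K\ni y$ and $K'\ni z$ be distinct classes of involutions, with class sums $\hat K$ and $\hat K'$. Then
$$0=(\chi+\psi)(\hat K\hat K')=|K|\,|K'|\,\psi(y)\psi(z)\Big(\frac1{\chi(1)}+\frac1{\psi(1)}\Big),$$
because $\chi(y)\chi(z)=\psi(y)\psi(z)$. This proves (a). In (b), both characters therefore vanish on some involution. In the corresponding representations this involution has determinant $1$, so the degrees are divisible by $4$.
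\end{proof}

\begin{proof}[Proof of Theorem~\ref{invol}]
Let $B$ have a Sylow $2$-subgroup $P$ as defect group, and let $K$ be the class of an involution $z\in Z(P)$. Every element of $K\cap C_G(P)$ lies in $Z(P)$, so it acts trivially on the simple $kC_G(P)$-modules. Applying $\Br_P$, we see that the central character of $B$ takes the value $|K\cap Z(P)|\equiv|K|\equiv1\pmod2$ at $\hat K$. Hence no irreducible character of $B$ vanishes at $z$.

The diagonal Cartan invariants of $B$ are at least $2$, as $B$ has positive defect. If one equals $2$, then the corresponding projective character is a sum of two irreducible characters. This contradicts Lemma~\ref{inv}(a). The last assertion follows from Theorem~\ref{kaw}(a).
\end{proof}

We use the notation of the Atlas \cite{Atlas}.

\begin{prop}\label{qs}
Let $G$ be a quasi-simple group with $G/Z(G)\notin\cX$. Then no $2$-block of $G$ is anomalous.
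\end{prop}

\begin{proof}
Let $B$ be an anomalous block. By Theorem~\ref{known}(a), $|Z(G)|$ is odd. Factoring out the kernel of $B$, we may assume that $Z(G)$ is cyclic and acts faithfully on the $B$-modules.

Theorem~\ref{known}(c),(d) and Proposition~\ref{lie} cover the alternating groups and the groups of Lie type, except for the Ree groups ${}^2G_2(q)$ and the exceptional triple covers. The groups ${}^2G_2(q)$ and $J_1$ have self-centralising Sylow $2$-subgroups $C_2^3$. So only their principal block is wild, and Theorem~\ref{known}(b) applies. The groups $3.A_6$, $3.A_7$ and $M_{11}$ have dihedral or semidihedral Sylow $2$-subgroups, and so have no wild block.

For $Fi_{23}$, only the principal block is wild \cite{Lan78}. All three classes of involutions meet the centre of a Sylow $2$-subgroup, so Theorem~\ref{invol} applies.

Let $G=3.O_7(3)$. Again there are three classes of involutions, all meeting the centre of a Sylow $2$-subgroup. So it suffices to show that $B$ has maximal defect. Let $D$ be a defect group and $u\in Z(D)$ an involution. Then $C:=C_G(u)$ has a block $c$ with defect group $D$. The group $C/Z(G)$ is one of
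$$2.U_4(3).2,\qquad U_4(2).D_8,\qquad S_4\times2.(A_4\times A_4).2 .$$
In the third case $O_2(C)Z(G)$ contains its centraliser, so all blocks of $C$ have maximal defect. Apart from blocks of defect zero, $U_4(2)$ and $3.U_4(3)$ have just one block over each central character, and this block has maximal defect. So in the first two cases, if $c$ does not have maximal defect, then $|D|\leq4$ or $D$ embeds in $D_8$. This is impossible as $B$ is wild.

The groups which remain are
\begin{gather*}
M_{12},\ M_{22},\ 3.M_{22},\ M_{23},\ M_{24},\ J_2,\ J_3,\ 3.J_3,\ J_4,\ HS,\ McL,\ 3.McL,\\
He,\ Ru,\ O'N,\ 3.O'N,\ Co_2,\ Co_3,\ HN,\ Th,\\
3_1.U_4(3),\ 3_2.U_4(3),\ 3.G_2(3).
\end{gather*}
By Lemmas~\ref{chars} and~\ref{inv}, $\psi(1)<\chi(1)$ are degrees of faithful characters of positive defect whose sum is divisible by $|G|_2$. Both are divisible by $4$ if $G$ has more than one class of involutions. Reducing the Atlas degrees modulo $|G|_2$ leaves only the following pairs.
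$$\begin{array}{l|l}
G&(\psi(1),\chi(1))\\\hline
M_{12}&(16,176),\ (144,176)\\
J_2&(160,224),\ (224,288)\\
HS&(896,3200),\ (1408,3200)\\
He&(1920,6272),\ (6528,10880)\\
Ru&(102400,110592),\ (110592,118784)\\
O'N&(10944,37696)\\\hline
Co_3&(896,20608),\ (896,93312),\ (20608,73600),\\
&(73600,93312),\ (226688,246400)\\\hline
McL&(231,9625)\\
3.J_3&(1530,3078)\\
O'N&(58653,116963)\\
Th&(111321000,190373976)
\end{array}$$

The pairs in the first part lie in non-principal blocks with Klein four or dihedral defect groups \cite{Lan78}, and these blocks are not wild. The pairs for $Co_3$ lie in its block with defect group $C_2^3$. That block is Morita equivalent to the principal block of $\SL_2(8)\rtimes C_3$ by \cite{KMN11}, so Theorem~\ref{known}(b) applies.

In $McL$ the two characters take the values $7$ and $105$ on an involution, contrary to Lemma~\ref{chars}(a). The group $3.J_3$ has no irreducible $2$-Brauer character of degree $1530$ \cite{JLPW}, whereas $\psi^\circ$ is irreducible.

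In the last two cases there is only one character of degree $\psi(1)$. So Lemma~\ref{chars}(b) forces $n=2$, and $S=\chi^\circ-\psi^\circ$.

For $O'N$ this gives $\dim S=58310$. The character table shows that $S+1=\xi_1^\circ+\xi_2^\circ$, where $\xi_1,\xi_2$ are irreducible characters of degrees $25916$ and $32395$. Then $S$ is a constituent of a Brauer character of smaller degree, which is absurd.

For $Th$ we get $\dim S=79052976$. Apart from $\chi$ and $\psi$, the only irreducible characters of at least this degree have degrees $81153009$ and $91171899$. Each can contain $S$ at most once. Hence
$$\Phi_S(1)=190373976+81153009\,a+91171899\,a'\qquad\text{with }a,a'\in\{0,1\}.$$
Modulo $|G|_2=2^{15}$ this is $24664+19441a+11323a'$, which is never zero. This final contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Case (ii) is Proposition~\ref{qs}. Cases (i) and (iii) follow from it by Theorem~\ref{red}. So does the last assertion, since the ten groups listed are all the covering groups of members of $\cX$ with centre of odd order.

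In case (iv), Theorem~\ref{red} and Proposition~\ref{qs} would give a wild block with abelian defect groups for one of these ten groups. Their Sylow $2$-subgroups are non-abelian, and their non-cyclic abelian defect groups are Klein four-groups; see \cite{Noe} and \cite[Theorem 6.1]{EKKS}. Hence no such block exists.
\end{proof}

\end{document}
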